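\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conj}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A short proof of Cobham's theorem for GDIFS]{A short proof of Cobham's theorem for graph directed iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charlier, Leroy and Rigo showed that a compact subset of $\R^n$ generated by graph directed iterated function systems in two multiplicatively independent integer bases is a finite union of rational polytopes. This settles a conjecture of Adamczewski and Bell, which was also proved by Chan and Hare. We give a direct proof that uses no automata, no logic and no induction on the dimension. The pigeonhole principle covers the set with balls in each of which it is a cone. We then expand its points in a numeration system whose digits are the apexes of these cones. Perturbing the expansions shows that the set is a union of cells of a rational hyperplane arrangement.
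\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hutchinson~\cite{Hut81}, fractals have commonly been described as attractors of iterated function systems (IFS). Graph directed iterated function systems (GDIFS)~\cite{MW88} describe several sets at once, each being a union of contracted copies of sets in the list. One may ask how much of the system can be recovered from the attractor. Feng and Wang~\cite{FW09} considered two homogeneous IFSs on the line that satisfy the open set condition and share their attractor. They showed that the logarithms of the two ratios are commensurable unless the attractor is a finite union of intervals. Elekes, Keleti and M\'ath\'e~\cite{EKM10} obtained related results in higher dimension.

Such statements recall the theorem of Cobham~\cite{Cob69}: a set of natural numbers recognized by finite automata in two multiplicatively independent bases is ultimately periodic. Here $b,b'>1$ are {\em multiplicatively independent} if $\log b/\log b'$ is irrational. Adamczewski and Bell introduced $b$-self-similar compact sets as a counterpart of recognizable sets. They proposed the following statement and proved it for $n=1$.

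\begin{conj}[Adamczewski and Bell~\cite{AB11}]
For multiplicatively independent integers $b,b'\ge2$, the compact subsets of $[0,1]^n$ that are self-similar in both bases are exactly the finite unions of rational polytopes contained in $[0,1]^n$.
\end{conj}

The conjecture was established by Chan and Hare~\cite{CH14} and, independently, by Charlier, Leroy and Rigo~\cite{CLR15}, who also obtained a version for GDIFSs. The next theorem contains both versions. The definitions are recalled in Section~\ref{sec:def}.

\begin{theorem}[Charlier, Leroy and Rigo~\cite{CLR15}; Chan and Hare~\cite{CH14}]\label{thm:main}
Let $b,b'\ge2$ be multiplicatively independent integers. For a compact set $X\subset\R^n$, the following are equivalent:
\begin{enumerate}
\item $X$ is $b$-graph directed and $b'$-graph directed;
\item $X$ is $b$-self-similar and $b'$-self-similar;
\item $X$ is a finite union of rational polytopes.
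\end{enumerate}
\end{theorem}

The proof in~\cite{CLR15} translates the hypothesis into the language of weak B\"uchi automata. It then applies the extension to real vectors of the Cobham--Semenov theorem due to Boigelot, Brusten and Leroux~\cite{BBL09}, and concludes by quantifier elimination. The difficulty thus lies in~\cite{BBL09}.

The purpose of this paper is to prove Theorem~\ref{thm:main} from scratch. The argument has two steps. First, $X$ is covered by open balls with rational centers in each of which it is a cone. Second, every compact set with such a covering is a finite union of rational polytopes.

The ideas of the first step are due to Boigelot, Brusten, Bruy\`ere and Leroux~\cite{BBB10,BBL09}. A cycle in an automaton gives a local invariance under a homothety, called product stability, and two independent bases make the set conical near each rational point. We obtain what we need from a single pigeonhole argument. It uses windows larger than the unit cube, much as Krebs~\cite{Kre21} uses redundant digits in his proof of Cobham's theorem.

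The simplification lies mainly in the second step. In~\cite{BBL09}, cones are cut by the faces of a cube, the sections are shown to be recognizable in both bases, and one argues by induction on the dimension, with a further argument at irrational points.\footnote{This outline of~\cite{BBL09} is given from memory. We have not made a detailed comparison with the proof in~\cite{CH14}.} Sections also enter the characterization of polyhedral sets by B\`es and Choffrut~\cite{BC21}, and induction on the dimension is the classical way to show that a compact locally conical set is a finite union of simplices~\cite[Chapter~2]{RS72}. We replace all this by one geometric series. Each point of $X$ is written as an infinite convex combination of apexes, and it stays in $X$ when finitely many weights are slightly changed (Lemma~\ref{lem:series}). All points and all dimensions are treated at once, and no set other than $X$ has to be shown self-similar. We do not know an earlier occurrence of this argument.

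Here is the plan. Section~\ref{sec:def} contains the definitions and the easy implications. The two steps are carried out in Sections~\ref{sec:cones} and~\ref{sec:poly}.

\section{Graph directed systems and $b$-kernels}\label{sec:def}

Throughout, $|\cdot|$ is the maximum norm on $\R^n$ and $B(y,r)$ is the open ball of center $y$ and radius $r$. A {\em rational polytope} is the convex hull of finitely many points of $\Q^n$; its dimension may be less than $n$. We use the standard fact that rational polytopes are exactly the bounded sets defined by finitely many non-strict affine inequalities with integer coefficients~\cite{Sch86}. In this section, $b\ge 2$ is an integer.

\begin{definition}
A {\em GDIFS in base $b$} is a finite directed graph in which each edge $e$ carries a similarity $S_e(x)=(x+a_e)/b$ with $a_e\in\Z^n$. Its {\em attractor} is the list of nonempty compact sets $K_u$, indexed by the vertices, that satisfies
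\begin{equation}\label{eq:gdifs}
K_u=\bigcup_{e\colon u\to v}S_e(K_v)\qquad\text{for every vertex }u.
\end{equation}
A set is {\em $b$-graph directed} if it is the union of some members of such an attractor.
\end{definition}

\begin{definition}
Let $X\subset\R^n$ be compact and let $B\subset\R^n$ be bounded. The {\em $B$-windows} of $X$ in base $b$ are the sets
\[
(b^kX-a)\cap B,\qquad k\in\Z_{\ge0},\ a\in\Z^n.
\]
The $[0,1]^n$-windows form the {\em $b$-kernel} of $X$. If it is finite, $X$ is {\em $b$-self-similar}.
\end{definition}

The link between these notions was found in~\cite{CLR15}. For integer bases it can be checked in a few lines.

\begin{prop}\label{prop:windows}
For a compact set $X\subset\R^n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is $b$-graph directed;
\item[(b)] there is a finite family $\mathcal K$ of bounded sets such that every $b^kX$, $k\ge0$, is a union of integer translates of members of $\mathcal K$;
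\item[(c)] $X$ has finitely many $B$-windows for every bounded set $B$;
\item[(d)] $X$ is $b$-self-similar.
\end{enumerate}
\end{prop}

\begin{proof}
Iterating~\eqref{eq:gdifs} shows that (a) implies (b), with $\mathcal K$ the attractor. If (b) holds, only finitely many integer translates of members of $\mathcal K$ meet $B$, and each $B$-window is the trace on $B$ of a union of some of them. This gives (c), of which (d) is a special case.

Assume (d) and write $I=[0,1]^n$. If $K=(b^kX-a)\cap I$ and $d\in D=\{0,\dots,b-1\}^n$, then $(bK-d)\cap I=(b^{k+1}X-ba-d)\cap I$ belongs to the kernel. Moreover,
\[
K=\bigcup_{d\in D}\frac{((bK-d)\cap I)+d}{b}
\qquad\text{and}\qquad
X=\bigcup_{a\in\Z^n}\frac{((bX-a)\cap I)+a}{b}.
\]
After the empty sets are discarded, this is a finite system of the form~\eqref{eq:gdifs} for $X$ and the members of its kernel. Hence (a) holds.
\end{proof}

\begin{remark}
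For $X\subset[0,1]^n$, the kernel of~\cite{AB11} only involves the vectors $a$ with $0\le a_i<b^k$. The corresponding cubes $a+[0,1]^n$ cover $b^kX$, so finiteness of this smaller family already gives~(b). The two definitions of self-similarity therefore agree.
\end{remark}

\begin{lemma}\label{lem:easy}
Every finite union of rational polytopes is $b$-self-similar.
\end{lemma}

\begin{proof}
Windows of a union are unions of windows, so it suffices to treat one polytope $P$. Let it be defined by finitely many inequalities $\ell_i(x)\le c_i$, where $c_i\in\Z$ and $\ell_i$ is a linear form with integer coefficients. Then $(b^kP-a)\cap[0,1]^n$ is defined in $[0,1]^n$ by the inequalities $\ell_i(x)\le b^kc_i-\ell_i(a)$. The right-hand sides are integers and each $\ell_i$ is bounded on the cube, so only finitely many sets arise.
\end{proof}

\section{If the bases are independent, self-similarity implies a covering by cones}\label{sec:cones}

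\begin{definition}
Let $\lambda>1$. A set $X$ is {\em $\lambda$-stable} in $B(y,r)$ if
\[
y+z\in X\iff y+z/\lambda\in X\qquad\text{whenever }|z|<r.
\]
If this holds for every $\lambda>1$, we call $B(y,r)$ a {\em cone ball} of $X$ with {\em apex} $y$.
\end{definition}

Thus, inside a cone ball, membership in $X$ is constant along each open half-line issuing from the apex. The first step of the proof is the following result.

\begin{theorem}\label{thm:cones}
Let $b,b'\ge2$ be multiplicatively independent integers. A compact set that is $b$- and $b'$-self-similar is covered by cone balls with rational apexes.
\end{theorem}

We need two lemmas. The first one involves a single base.

\begin{lemma}\label{lem:pigeon}
Let $X$ be $b$-self-similar and let $x\in\R^n$. There are a ball $B(y,r)$ containing $x$, with $y\in\Q^n$, and a power $\lambda>1$ of $b$ such that $X$ is $\lambda$-stable in $B(y,r)$. If $x\in\Q^n$, we can take $y=x$.
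\end{lemma}

\begin{proof}
Write $b^kx=a_k+f_k$ with $a_k\in\Z^n$ and $f_k\in[0,1)^n$. By Proposition~\ref{prop:windows}, the windows $W_k=(b^kX-a_k)\cap B(0,3)$ are finite in number, so $W_k=W_l$ for some $k<l$. If $x$ is rational, the vectors $f_k$ are also finite in number, and we may require $f_k=f_l$ as well. Put
\[
y=\frac{a_l-a_k}{b^l-b^k},\qquad r=b^{-k},\qquad \lambda=b^{l-k}.
\]
Then $x-y=(f_l-f_k)/(b^l-b^k)$. Hence $|x-y|<r$, and $y=x$ if $f_k=f_l$.

Let $|z|<r$. By the choice of $y$, we can define
\[
u=b^k(y+z)-a_k=b^l(y+z/\lambda)-a_l.
\]
Since $u=f_k+b^k(y-x)+b^kz$, we have $|u|<3$. Therefore
\[
y+z\in X\iff u\in W_k\iff u\in W_l\iff y+z/\lambda\in X.\qedhere
\]
\end{proof}

\begin{example}
Take for $X$ the triadic Cantor set, with $b=3$ and $x=1/4$. Then $a_1=0$, $a_3=6$, and both $W_1$ and $W_3$ are the trace of $X\cup(X+2)$ on $(-3,3)$. So $X$ is $9$-stable in $B(1/4,1/3)$.
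\end{example}

In the second lemma, the ball $B(y,r')$ may be much smaller than $B(y,r)$.

\begin{lemma}\label{lem:dense}
Let $\lambda,\mu>1$ be multiplicatively independent. If a closed set $X$ is $\lambda$-stable in $B(y,r)$ and $\mu$-stable in $B(y,r')$, then $B(y,r)$ is a cone ball of $X$.
\end{lemma}

\begin{proof}
Fix $z$ with $|z|<r$, and put $p=\log\lambda$ and $q=\log\mu$. By $\lambda$-stability, the closed set $\{s\ge0\mid y+e^{-s}z\in X\}$ is the trace on $[0,\infty)$ of a closed set $P\subset\R$ with $P+p=P$. By $\mu$-stability, $s\in P\iff s+q\in P$ for all large $s$, and hence for all $s$, since we may add any multiple of $p$ to $s$. So $P$ is invariant under the group $p\Z+q\Z$, which is dense because $p/q$ is irrational. Being closed, $P$ is empty or equal to $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Let $x$ be a point of the set $X$. Lemma~\ref{lem:pigeon} gives a ball $B(y,r)\ni x$ with rational center in which $X$ is stable for a power of $b$. Apply the same lemma in base $b'$ to the rational point $y$. It shows that $X$ is stable for a power of $b'$ in some ball $B(y,r')$. By Lemma~\ref{lem:dense}, $B(y,r)$ is a cone ball.
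\end{proof}

\section{If the set is compact, a covering by cones implies polyhedrality}\label{sec:poly}

The bases play no further role. The second step is a statement of elementary geometry.

\begin{theorem}\label{thm:poly}
A compact set $X\subset\R^n$ covered by cone balls with rational apexes is a finite union of rational polytopes.
\end{theorem}

By compactness, we can fix a finite covering of $X$ by such balls. Let $F\subset\Q^n$ be the set of their apexes. By compactness again, there is $\theta\in(0,1)$ such that the balls still cover $X$ when their radii are multiplied by $\theta$. The key lemma is proved by expanding the points of $X$ in base $1/\theta$, with digits in $F$.

\begin{lemma}\label{lem:series}
Every $x\in X$ lies in an affine subspace $A$, spanned by points of $F$, such that $X$ contains a neighborhood of $x$ in $A$.
\end{lemma}

\begin{proof}
Put $x_0=x$. Given $x_j\in X$, choose a ball $B_j=B(y_j,r_j)$ of the covering with $|x_j-y_j|<\theta r_j$, and define $x_{j+1}$ by
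\[
x_j=(1-\theta)y_j+\theta x_{j+1}.
\]
Then $x_{j+1}\in B_j$, and $x_{j+1}\in X$ because $B_j$ is a cone ball. As $X$ is bounded, iteration gives
\begin{equation}\label{eq:series}
x_j=\sum_{i\ge j}(1-\theta)\theta^{i-j}\,y_i\qquad(j\ge0).
\end{equation}
In particular, $x$ belongs to the affine span $A$ of the points $y_i$. Choose $m$ such that $y_0,\dots,y_{m-1}$ already span $A$.

We now perturb the first $m$ weights. Let $\varepsilon_0,\dots,\varepsilon_{m-1}$ be small real numbers with sum $0$, let $\varepsilon_i=0$ for $i\ge m$, and put
\[
w_i=(1-\theta)\theta^i+\varepsilon_i,\qquad
z_j=\frac{\sum_{i\ge j}w_iy_i}{\sum_{i\ge j}w_i}\qquad(0\le j\le m).
\]
By~\eqref{eq:series}, $z_j=x_j$ when all the $\varepsilon_i$ vanish. So, when they are small enough, the weights $w_i$ are positive and $z_{j+1}$ lies in the open ball $B_j$ for every $j<m$. Moreover, $z_j=y_j+t_j(z_{j+1}-y_j)$ with
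\[
t_j=\frac{\sum_{i>j}w_i}{\sum_{i\ge j}w_i}\in(0,1).
\]
Since $B_j$ is a cone ball, $z_{j+1}\in X$ implies $z_j\in X$. But $z_m=x_m\in X$, and therefore
\[
z_0=x+\sum_{i<m}\varepsilon_iy_i\in X.
\]
These points fill a neighborhood of $x$ in $A$, because the linear map $(\varepsilon_i)\mapsto\sum\varepsilon_iy_i$ sends the space $\{\sum\varepsilon_i=0\}$ onto $A-x$.
\end{proof}

\begin{example}
The interval $X=[0,1]$ is covered by the cone balls $B(0,1)$ and $B(1,1)$, and we can take $\theta=2/3$. Up to the factor $1/3$, formula~\eqref{eq:series} is a representation in base $3/2$ with digits $0$ and $1$. Each endpoint uses a single digit, and $A$ is a point. Every other point of $X$ uses both digits, and $A=\R$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Finitely many affine subspaces are spanned by points of $F$. Each is the common zero set of finitely many affine forms with integer coefficients. Let $\ell_1,\dots,\ell_s$ be all these forms, and partition $\R^n$ into {\em cells} according to the signs ($-$, $0$ or $+$) of $\ell_1,\dots,\ell_s$. The cells are convex and finite in number, and a cell that meets one of our subspaces is contained in it.

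Let $C$ be a cell. By Lemma~\ref{lem:series}, $X\cap C$ is open in $C$. It is also closed in $C$, and $C$ is connected, so $C$ is either contained in $X$ or disjoint from it. Thus $X$ is a union of cells and, being closed, it is the union of their closures. The closure of a nonempty cell is obtained by making its defining inequalities non-strict. If it lies in $X$, it is bounded, so it is a rational polytope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertions (1) and (2) are equivalent by Proposition~\ref{prop:windows}, and (3) implies (2) by Lemma~\ref{lem:easy}. Theorems~\ref{thm:cones} and~\ref{thm:poly} show that (2) implies (3).
\end{proof}

\section{Further work}

Our argument concerns compact sets, as does Theorem~\ref{thm:main}. The theorem of~\cite{BBL09} also covers sets that are unbounded or not closed, and we have not reproved it in that generality. Nor have we considered the description of $\beta$-recognizable sets by first order formulas, which forms a separate part of~\cite{CLR15}.

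The proof of Theorem~\ref{thm:poly} is unchanged if $\Q$ is replaced by any subfield of $\R$, so it may be of use for Pisot bases $\beta$ and $\beta'$. What would need a substitute is the last assertion of Lemma~\ref{lem:pigeon}, since an apex in $\Q(\beta)^n$ need not have an ultimately periodic expansion in base $\beta'$. For irrational Pisot bases with $\Q(\beta)\cap\Q(\beta')=\Q$, a theorem of Cobham type has been obtained by Hieronymi, Manthe and Schulz~\cite{HMS24}.

\end{document}
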